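\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{paralist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CS}{\mathbb{CS}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Tau function and periods of the Chern-Simons form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification 58J28, 32G15, 37K10.}


\begin{abstract}
We give a short proof of the formula of McIntyre and Park which expresses
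the Bergman tau function through Zograf's function $F$, a regularized
Polyakov integral, and the complex Chern-Simons invariant of a Schottky
3-manifold with a singular framing. We show that this invariant is the
integral of the Chern-Simons form over any chain bounded by an explicit
2-cycle in the frame bundle. The formula then follows from one identity
between 2-forms on the Riemann surface. Hurwitz spaces and spaces of
holomorphic 1-forms are treated together. We also find that the constant in
the formula does not depend on the singular curves of the framing.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $X$ be a compact Riemann surface of genus $g\geq1$, marked by standard
generators $a_i,b_i$ of $\pi_1(X)$. We consider two moduli spaces of pairs
$(X,\Psi)$, where $\Psi$ is a 1-form on $X$. In
$\tilde{\cH}_g(1,\ldots,1)$, the form $\Psi$ is holomorphic and has simple
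zeroes. In the marked Hurwitz space $\tilde H_{g,n}(1,\ldots,1)$, we have
$\Psi=d\lambda$, where $\lambda$ is a meromorphic function with $n$ simple
poles, whose critical points are simple and have distinct images. (Here
$\lambda$ itself is part of the data.)

In \cite{KK1} and \cite{KK2}, Kokotov and Korotkin defined the Bergman tau
function $\tau_B$ on these spaces by prescribing its logarithmic
derivatives. In \cite{MP}, McIntyre and Park related $\tau_B$ to the
hyperbolic handlebody $M$ which the Schottky uniformization attaches to $X$.
Our purpose is to give a short proof of their theorem, in the following form.

\begin{theorem}\label{t:main}
Let $g\geq1$. On each connected component of $\tilde H_{g,n}(1,\ldots,1)$,
and on each connected component of $\tilde{\cH}_g(1,\ldots,1)$, there is a
constant $c\neq0$ such that
\begin{equation}\label{e:main}
\tau_B^{24}=c\,\exp\Big(4\pi\CS+\frac1\pi I\Big)\,F^{24}.
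\end{equation}
The function $\exp(4\pi\CS)$, and hence $c$, is independent of the singular
framing used to define $\CS$.
\end{theorem}

Here $F$ is Zograf's holomorphic function \cite{Z} on Teichm\"uller space,
and $I$ is a regularized Dirichlet integral comparing $|\Psi|^2$ with the
metric of constant curvature on $X$. The invariant $\CS$ was introduced in
\cite{MP}, following Meyerhoff \cite{Mey} and Yoshida \cite{Yo}. One extends
the direction field of $\Psi$ to a framing of $M$ which is singular along
some curves, integrates the complex Chern-Simons form $C$ over this framing,
and adds a line integral for each curve. Full definitions are given in
Sections \ref{s:background} and \ref{s:framing}; Remark \ref{r:compare}
compares our wording with that of \cite{MP}. The last sentence of the theorem
goes slightly beyond \cite{MP}, where $c$ is allowed to depend on the isotopy
class of the curves.

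In \cite{MP}, the quantities $\CS$, $I$ and $\log\tau_B$ are differentiated
separately along harmonic Beltrami differentials. This involves a family of
singular framings over a moving fundamental domain, Ahlfors' lemma on the
hyperbolic metric, and the known variation of the renormalized volume. Each
of the three derivatives contains terms from the moving zeroes of $\Psi$,
which cancel at the end, and the poles require further calculations.

We avoid these steps by means of two observations. First, the line integrals
in $\CS$ are themselves integrals of $C$. A full rotation does not bound in
$SO(3)$, but twice that loop bounds a disc, and filling the singularities
with half of this disc produces exactly the line integrals. So
$\exp(4\pi\CS)$ depends only on a 2-cycle built from $(X,\Psi)$, and no
family of framings is needed. Second, a deformation of $(X,\Psi)$ can be
trivialized so that $\Psi$ does not change near its zeroes and poles. Write
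$\dot\Psi$ for its derivative, and $R_B$, $R_S$, $R_\Psi$ for the Bergman,
Schottky and flat projective connections. The derivatives of
$\log\tau_B^{24}$, $\log F^{24}$ and $4\pi\CS+\frac1\pi I$ then turn out to be
\[
\frac{2i}{\pi}\int_X\frac{R_B-R_\Psi}{\Psi}\wedge\dot\Psi,\qquad
\frac{2i}{\pi}\int_X\frac{R_B-R_S}{\Psi}\wedge\dot\Psi,\qquad
\frac{2i}{\pi}\int_X\frac{R_S-R_\Psi}{\Psi}\wedge\dot\Psi
\]
respectively, with no additional terms, and \eqref{e:main} follows. The first
two expressions restate the equations which characterize $\tau_B$ and $F$.
Only the third requires a computation. From \cite{MP} we take definitions,
but no results.

Several of our tools are borrowed. Integrating a closed 3-form over a
bounding chain is the Wess-Zumino construction \cite{Wi}, and the boundary
formula for its variation is standard in Chern-Simons theory \cite{RSW}. Our
frames near infinity are those of Epstein's surfaces \cite{Ep}, which Krasnov
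and Schlenker \cite{KS} applied to the renormalized volume. Bertola, Korotkin
and Norton \cite{BKN} studied projective structures through flat
$\mathfrak{sl}_2$-valued forms written in the flat coordinate of a
differential. The bilinear relations were already applied to $\tau_B$ in
\cite[\S7]{MP}.

Let us also mention related results. In \cite{KK1}, the modulus of the tau
function on Hurwitz space is expressed by a Dirichlet integral and $|F|$. For
nonsingular framings, Guillarmou and Moroianu \cite{GM} computed the
variation of the Chern-Simons invariant, as a section of a line bundle, and
related it to $F$; see also \cite{Ich} and \cite{EFW}. In that case the
invariant is known to depend, modulo periods, only on the framing near
infinity (see \cite{GM}, \cite{Lee}). We do not use these results.

Sections \ref{s:background} and \ref{s:framing} contain the definitions. In
Section \ref{s:period} we replace $\CS$ by a period, and in Section
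\ref{s:variation} we differentiate this period. Theorem \ref{t:main} is
deduced in Section \ref{s:proof}.

\section{Preliminary background}\label{s:background}

Let $D$ be the set of zeroes and poles of $\Psi$, and let $k_p\in\{1,-2\}$ be
the order of $\Psi$ at $p\in D$. Thus $\sum k_p=2g-2$. The \emph{natural
coordinate} $\zeta$ at $p$ is given by $\zeta^2/2=\int_p\Psi$ at a zero, and
by $\zeta=-1/\lambda$ at a pole. At a zero this involves a choice of sign. In
both cases
\[
\Psi=\zeta^{k_p}\,d\zeta .
\]

We write $X=\Gamma\backslash\Omega$ for the Schottky uniformization in which
the loops $a_i$ lift to closed curves, normalized so that $\Omega\subset\CC$.
It depends smoothly on the marked surface $X$. The hyperbolic manifold
$M=\Gamma\backslash H^3$ is an open handlebody with conformal boundary $X$.

\subsection{The functions $\tau_B$ and $F$}

The Bergman kernel is the symmetric bidifferential with vanishing $a$-periods
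whose only singularity is a double pole on the diagonal, of the form
$\big((z-z')^{-2}+\frac16R_B(z)+o(1)\big)dz\,dz'$. This defines the
projective connection $R_B$. Let $R_S$ and $R_\Psi$ be the Schwarzian
derivatives of the coordinate on $\Omega$ and of $\int\Psi$. Differences of
projective connections are quadratic differentials, so
\[
Q_B=\frac{R_B-R_\Psi}{\Psi},\qquad Q_S=\frac{R_S-R_\Psi}{\Psi}
\]
are holomorphic 1-forms on $X\setminus D$.

Let $p_1,p_2,\ldots$ be the zeroes of $\Psi$, and let $\oint_p$ denote the
integral over a small positive circle around $p$. On
$\tilde H_{g,n}(1,\ldots,1)$ the critical values $\lambda_j=\lambda(p_j)$ are
local coordinates, and $\tau_B$ is defined, up to a locally constant factor,
by
\begin{equation}\label{e:tau-H}
d\log\tau_B=\frac{i}{12\pi}\sum_j d\lambda_j\oint_{p_j}Q_B .
\end{equation}
On $\tilde{\cH}_g(1,\ldots,1)$ the coordinates are $A_i=\int_{a_i}\Psi$,
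$B_i=\int_{b_i}\Psi$ and $Z_j=\int_{p_1}^{p_j}\Psi$ for $j\geq2$, where the
last paths lie in the polygon obtained by cutting $X$ along the $a_i,b_i$.
The defining equation is then
\begin{equation}\label{e:tau-A}
d\log\tau_B=\frac{i}{12\pi}\bigg(\sum_{i=1}^g\Big(dB_i\int_{a_i}Q_B
-dA_i\int_{b_i}Q_B\Big)+\sum_{j\geq2}dZ_j\oint_{p_j}Q_B\bigg).
\end{equation}

Zograf's function $F$ is holomorphic and nowhere zero on Teichm\"uller space.
Up to a constant factor it is characterized by
\begin{equation}\label{e:F}
d\log F(\mu)=\frac1{6\pi}\int_X(R_B-R_S)\,\mu\,d^2z,
\qquad d^2z=\tfrac i2\,dz\wedge d\bar z,
\end{equation}
where $\mu$ is a Beltrami differential; see \cite{Z}, \cite{MT}. For $g=1$
and $\Gamma=\langle z\mapsto qz\rangle$, the solution of \eqref{e:F} is
$\prod_{m\geq1}(1-q^m)^2$. As in \cite[\S8]{MP}, equation \eqref{e:F} is all
that we use about $F$.

\subsection{The regularized Polyakov integral}

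Let $\rho=e^\phi|dz|^2$ be any smooth conformal metric on $X$, and define $u$
on $X\setminus D$ by $\rho=e^u|\Psi|^2$. Let $\phi_p$ be the value of $\phi$
at $p\in D$ in the natural coordinate, and let $X_\delta$ be the complement
of the discs $|\zeta|<\delta$. Put
\begin{equation}\label{e:I}
I(\rho)=\lim_{\delta\to0}\Big(\int_{X_\delta}|u_z|^2\,d^2z
+2\pi\sum_{p\in D}k_p^2\log\delta\Big)-2\pi\sum_{p\in D}k_p\phi_p .
\end{equation}
The limit exists because $u=\phi-k_p\log|\zeta|^2$ near $p$.

Let $g_X$ be the metric of curvature $-1$ if $g>1$, and the flat metric of
area $1$ if $g=1$. The function in Theorem \ref{t:main} is $I=I(g_X)$. This
is the definition of \cite[\S6, \S9.2]{MP}, written in natural coordinates.
Indeed, the contour term at $p$ in that definition is the clockwise integral
\[
\frac{ik_p}2\int_{|\zeta|=\delta}u\,\frac{d\bar\zeta}{\bar\zeta}
=2\pi k_p^2\log\delta-\pi k_p\phi_p+o(1),
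\]
and the remaining term at $p$ is $-\pi k_p\phi_p$.

\subsection{The form $C$}

Let $G=PSL_2(\CC)$ and $K=PSU(2)\cong SO(3)$. At the point of height $1$
above $0$ in the upper half-space, take the frame whose three vectors point
upwards, along the real axis, and along the imaginary axis. This frame
orients $H^3$ and identifies its frame bundle with $G$. The frame bundle of
$M$ becomes $P=\Gamma\backslash G$, on which $G$ acts from the right. Put
\[
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\Lambda(a)=e^{aH/2},\qquad R(v)=\Lambda(iv),\qquad
w=\begin{pmatrix}0&i\\ i&0\end{pmatrix}.
\]
For real $a$, the element $\Lambda(a)$ translates a frame $(e_1,e_2,e_3)$ in
parallel through distance $a$ along the geodesic tangent to $e_1$. The
element $R(v)$ rotates it by $v$ about $e_1$, and $w$ takes it to
$(-e_1,e_2,-e_3)$.

The left-invariant Maurer-Cartan form descends to $P$. We write it as
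\[
\omega=\begin{pmatrix}\eta/2&\beta\\ \gamma&-\eta/2\end{pmatrix},
\qquad d\omega=-\omega\wedge\omega .
\]
In terms of the fundamental and connection forms,
$\eta=\theta_1-i\theta_{23}$. Yoshida's complex Chern-Simons form
\cite[\S3]{Yo} is the closed form
\begin{equation}\label{e:C}
C=\frac{i}{2\pi^2}\,\eta\wedge\beta\wedge\gamma
=-\frac{i}{4\pi^2}\,\eta\wedge d\eta=\frac{i}{6\pi^2}\tr\omega^3 .
\end{equation}

\section{Framings and the invariant $\CS$}\label{s:framing}

\subsection{Frames near the boundary}

Multiplying matrices shows that the map
\begin{equation}\label{e:chart}
(z,b,a)\longmapsto
\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ b&1\end{pmatrix}
\Lambda(a)\in G
\end{equation}
pulls the entries of $\omega$ back to
\begin{equation}\label{e:MC}
\eta=da+2b\,dz,\qquad \beta=e^{-a}dz,\qquad \gamma=e^a(db-b^2dz).
\end{equation}
Lift the metric $\rho=e^\phi|dz|^2$ to $\Omega$. For a nonzero tangent vector
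$\xi$ at $z\in\Omega$, let $E(\xi)$ be the element \eqref{e:chart} with
\[
e^a=dz(\xi),\qquad b=\tfrac12\phi_z .
\]
This is the unique M\"obius map $m$ with $m(0)=z$ and $m'(0)=dz(\xi)$ for
which the density of $m^*\rho$ has a critical point at $0$. Hence $E$ is
$\Gamma$-equivariant, and defines a map $E:TX\setminus0\to P$. We have
$E(e^a\xi)=E(\xi)\Lambda(a)$, and $E$ does not change when $\rho$ is
multiplied by a constant.

For the rest of this section $\rho=g_X$, and $U$ is its unit tangent bundle.
Let $r$ be the boundary defining function near $X$ for which $|d\log r|=1$ in
the hyperbolic metric $g_M$, and $r^2g_M$ restricts to $g_X$ (see \cite{G}).
Write $X^\epsilon=\{r=\epsilon\}$ and $M^\epsilon=M\setminus\{r<\epsilon\}$.
The gradient lines of $r$ identify $X^\epsilon$ with $X$, and with our
orientations $\partial M^\epsilon=-X^\epsilon$.

\begin{lemma}\label{l:Epstein}
Let $f\in U$. Along the gradient line starting at the base point of $f$, the
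parallel frame with $e_1=\nabla\log r$ and $\lim_{r\to0}r^{-1}e_2=f$ is
$E(rf)$.
\end{lemma}

\begin{proof}
The gradient line from $z$ is a geodesic with arc length $\log r$. So the
frame has the form \eqref{e:chart} with $a=a_0+\log r$, where $b$ depends
only on the geodesic, that is, on $z$. The product of the first two factors
in \eqref{e:chart} has derivative $1$ at $0$, so the condition on $e_2$ gives
$e^{a_0}=dz(f)$. In particular $\operatorname{Re}a_0=-\phi/2$. Now let $z$
and $f$ vary. Since $e_1=\nabla\log r$, the form
$\theta_1=\operatorname{Re}\eta$ pulls back to $d\log r$. By \eqref{e:MC}
this means $2\operatorname{Re}(b\,dz)=\frac12d\phi$, so $b=\frac12\phi_z$.
\end{proof}

The form $\Psi$ determines the unit vector field $f_\Psi$ on $X\setminus D$
with $\Psi(f_\Psi)>0$. At $p\in D$ it determines the unit vector $\kappa_p$
with $d\zeta(\kappa_p)>0$. These are the vectors $f_2$ and $\tilde f_2$ of
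\cite[\S3.2, \S9.1]{MP}. Let $\hat X$ be obtained from $X$ by replacing each
$p\in D$ by its circle of directions. Then $f_\Psi$ is smooth on $\hat X$,
and
\begin{equation}\label{e:circle}
f_\Psi=e^{-ik_p\arg\zeta}\,\kappa_p\qquad\text{on the circle over }p.
\end{equation}

\subsection{Definition of $\CS$}

A \emph{singular framing} $s=(\cF,\kappa,\cL)$ consists of a properly
embedded oriented 1-manifold $\cL\subset M$ with finitely many components, a
section $\kappa$ of $P$ over $\cL$, and a section $\cF$ of $P$ over
$M\setminus\cL$. We require that $\cF$ extend smoothly when each component
$\ell$ is replaced by its bundle $\ell\times S^1$ of normal directions, and
that on this bundle
\begin{equation}\label{e:tube}
\cF(y,v)=\kappa(y)\,R(n_\ell v)\,A(y).
\end{equation}
Here $v$ is some positively oriented angular coordinate, $n_\ell\in\ZZ$ is
the \emph{index}, and $A:\ell\to K$ is smooth.

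\begin{definition}\label{d:extends}
We say that $s$ \emph{extends} $\Psi$ if the following conditions hold.
\begin{compactenum}[i)]
\item On each arc of $\cL$, we have $A=1$ near the initial end and $A=w$ near
the final end. On each component, $\int_\ell\tr(H\,dA\,A^{-1})=0$.
\item For small $r$, the surface $X^r$ is transverse to $\cL$, and on it
$\cF=E(rf^r)$ for a unit vector field $f^r$ on $X$, singular at
$\cL\cap X^r$. We have $f^r=f_\Psi$ outside discs which shrink to the points
of $D$ as $r\to0$, and the area in $U$ of the graph of $f^r$ over these discs
tends to $0$.
\item Each end $e$ of $\cL$ converges to a point $p(e)\in D$, and along it
$\kappa A=E(r\kappa_e^r)$, where $\kappa^r_e\to\kappa_{p(e)}$ in $U$.
\end{compactenum}
\end{definition}

For such a framing, McIntyre and Park \cite[\S4]{MP} put
\begin{equation}\label{e:CS}
\begin{split}
\CS^\epsilon(s)&=\int_{M^\epsilon\setminus\cL}\cF^*C
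-\sum_\ell\frac{n_\ell}{2\pi}\int_{\ell\cap M^\epsilon}\kappa^*\eta,\\
\CS&=\lim_{\epsilon\to0}
\Big(\CS^\epsilon(s)+\frac2\pi(g-1)\log\epsilon\Big).
\end{split}
\end{equation}
We prove that the limit exists, and that Theorem \ref{t:main} holds, for
every $s$ extending $\Psi$. The next two remarks are not used in the proof.

\begin{remark}\label{r:compare}
Definition \ref{d:extends} lists the properties of the framings by which
\cite{MP} defines the function $\CS$ (see Theorem 3.3 and \S9.1 there). Their
closed curves have index $1$ and $A=1$. Their arcs either join two zeroes and
have index $-1$, or join a pole to itself and have index $1$. Along an arc,
$A$ makes a half turn about the second axis, so that $dA\,A^{-1}$ is
off-diagonal and i) holds. Near $X$ they use parallel translation, which
gives $E(rf_\Psi)$ by Lemma \ref{l:Epstein}, except in a thin horn at each
pole.

Three points of wording deserve comment. First, \cite{MP} also asks that the
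first vector of $\kappa$ be tangent to $\cL$. Omitting this only enlarges the
class of framings. (Inside a horn it has to be omitted, since it would force
both strands to be gradient lines.) Second, the area condition in ii) makes
explicit a regularity assumption inside the horns, where \cite{MP} leaves the
choice of $f^r$ free. Without some such assumption the limit \eqref{e:CS}
need not exist. Third, if the integrals in i) are allowed to be nonzero, our
proof gives \eqref{e:main} with the extra unimodular factor
$\exp\big(2\sum n_\ell\int_\ell\tr(H\,dA\,A^{-1})\big)$ on the right.
\end{remark}

\begin{remark}
Framings extending $\Psi$ exist, by the following construction from
\cite{MP}. Near a pole, let $f^r$ be the direction of
$\big(\zeta^2-r^4\varrho(\zeta/r^2)\big)\partial_\zeta$, where
$0\leq\varrho\leq1$ has compact support and equals $1$ near the closed unit
disc. Elsewhere let $f^r=f_\Psi$. Join the singular strands in pairs of equal
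index by boundary-parallel arcs, and use \eqref{e:tube} around the arcs. What
remains of $M$ is a handlebody, over which we trivialize $P$. It is cut into
solid tori by separating discs, and $\cF$ extends over these because
$\pi_1(K)=\ZZ/2$ is abelian. On the boundary of each solid torus, $\cF$ is
homotopic to some $\kappa(y)R(nv)$ with $n\in\{0,1\}$, because $\pi_2(K)=0$.
The homotopy extends $\cF$ to the complement of the core.
\end{remark}

\section{The invariant $\CS$ as a period}\label{s:period}

Our chains are piecewise smooth and have integer coefficients. We regard them
as integral currents, so that subdivisions, reparametrizations and degenerate
pieces can be ignored; this does not change the homology \cite{FF}. Products
are oriented by taking the parameter of a path first.

\subsection{Filling the singularities}

Let $T$ be the loop $R(v)$, $0\leq v\leq2\pi$. Let $\Delta$ be the 2-chain in
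$K$ given by the hemisphere
\[
\begin{pmatrix}x_1+ix_2&ix_3\\ ix_3&x_1-ix_2\end{pmatrix},\qquad
x_1^2+x_2^2+x_3^2=1,\quad x_3\geq0,
\]
oriented by $dx_1\wedge dx_2$. Conjugation by $w$ changes the sign of $x_2$.
Thus
\begin{equation}\label{e:Delta}
\partial\Delta=2T,\qquad w\Delta w=-\Delta .
\end{equation}
Given paths $\kappa(y)$ in $P$ and $A(y)$ in $K$, we write $\kappa\Delta A$
for the 3-chain $(y,m)\mapsto\kappa(y)mA(y)$, $m\in\Delta$. The 2-chain
$\kappa TA$ is defined in the same way.

\begin{lemma}\label{l:fill}
We have
\[
\int_{\kappa\Delta A}C=-\frac1\pi\int\kappa^*\eta
+\frac1\pi\int\tr(H\,dA\,A^{-1}).
\]
\end{lemma}

\begin{proof}
The pull-back of $\omega$ is conjugate by $A$ to
$m^{-1}(\kappa^*\omega)m+dA\,A^{-1}+m^{-1}dm$. The first two terms are
multiples of $dy$. Hence the pull-back of $\frac13\tr\omega^3$ is
\begin{multline*}
\tr\big(\kappa^*\omega\wedge(dm\,m^{-1})^2\big)
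+\tr\big(dA\,A^{-1}\wedge(m^{-1}dm)^2\big)\\
=\tr\big(\kappa^*\omega\wedge d(dm\,m^{-1})\big)
-\tr\big(dA\,A^{-1}\wedge d(m^{-1}dm)\big).
\end{multline*}
Both $dm\,m^{-1}$ and $m^{-1}dm$ have integral $2\pi iH$ over
$\partial\Delta=2T$. Now apply Stokes' theorem on $\Delta$, and use
\eqref{e:C} and $\tr(H\omega)=\eta$.
\end{proof}

For $\kappa=T$ and $A=1$, the chain $\kappa\Delta$ sweeps out half of
$SU(2)$, and so covers $K$ once. Therefore $\int_KC=\pm2i$. Since $M$ has the
homotopy type of a wedge of $g$ circles, we have
$P\cong M\times\mathbb{RP}^3$. By the K\"unneth formula,
$H_2(P,\ZZ)=(\ZZ/2)^g$, and $H_3(P,\ZZ)$ is generated by a fiber.
Consequently
\begin{equation}\label{e:periods}
2H_2(P,\ZZ)=0,\qquad\text{and the periods of }\pi C\text{ lie in }2\pi i\ZZ .
\end{equation}

\subsection{The period $\Pi$}

Let $\rho$ be any smooth conformal metric on $X$, and define $E$, $f_\Psi$
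and $\kappa_p$ with respect to $\rho$. We view $E(f_\Psi)$ as a chain
$\hat X\to P$. The boundary circles of $\hat X$ run clockwise, so
\eqref{e:circle} gives $\partial E(f_\Psi)=\sum k_pE(\kappa_p)T$. Hence
\begin{equation}\label{e:Sigma}
\Sigma(\rho)=2E(f_\Psi)-\sum_{p\in D}k_p\,E(\kappa_p)\Delta
\end{equation}
is a 2-cycle in $P$.

\begin{definition}\label{d:Pi}
Choose a 3-chain $N$ with $\partial N=-2\Sigma(\rho)$, and put
\[
\Pi(\rho)=\exp\Big(\pi\int_NC\Big).
\]
\end{definition}

By \eqref{e:periods}, such a chain exists and its choice does not matter. The
sign of $\zeta$ at a zero $p$ does not matter either. To change $\kappa_p$
into $-\kappa_p$, we may add $2\sigma\Delta$ to $N$, where
$\sigma(y)=E(\kappa_p)R(y)$ for $0\leq y\leq\pi$; note that $\sigma T$ is
degenerate. By Lemma \ref{l:fill} this changes $\pi\int_NC$ by $-2\pi i$. So
$\Pi(\rho)$ depends only on the marked surface $X$, the form $\Psi$ and the
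metric $\rho$.

\begin{proposition}\label{p:period}
If $s$ extends $\Psi$, then as $\epsilon\to0$,
\[
\exp\big(4\pi\CS^\epsilon(s)+o(1)\big)=\Pi(\epsilon^{-2}g_X).
\]
\end{proposition}

\begin{proof}
Define $E_\epsilon:U\to P$ by $E_\epsilon(f)=E(\epsilon f)$. The unit vectors
of $\epsilon^{-2}g_X$ are the vectors $\epsilon f$, so
$\Sigma(\epsilon^{-2}g_X)=2E_\epsilon(f_\Psi)-\sum k_pE_\epsilon(\kappa_p)\Delta$,
where now $f_\Psi$ and $\kappa_p$ refer to $g_X$. Consider the chain
\[
N_1=2\,\cF(M^\epsilon\setminus\cL)
+\sum_\ell n_\ell\,(\kappa\Delta A)\big|_{\ell\cap M^\epsilon}.
\]
By Lemma \ref{l:fill} and condition i), $\int_{N_1}C=2\CS^\epsilon(s)$.

We compute $\partial N_1$. By \eqref{e:tube}, the first term contributes
$2n_\ell\,\kappa TA$ along $\ell$. This cancels against the lateral boundary
$-2n_\ell\,\kappa TA$ of the second term. At an initial end $e$, the chain
$\kappa\Delta A$ has the face $-E_\epsilon(\kappa^\epsilon_e)\Delta$. At a
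final end it has the face $E_\epsilon(\kappa^\epsilon_e)w\Delta w$, which is
again $-E_\epsilon(\kappa^\epsilon_e)\Delta$ by \eqref{e:Delta}. Writing
$n_e$ for the index of the arc with end $e$, we obtain
\[
\partial N_1=-2E_\epsilon(f^\epsilon)
-\sum_en_e\,E_\epsilon(\kappa^\epsilon_e)\Delta .
\]
The field $f^\epsilon$ has index $n_e$ at the point corresponding to $e$, and
$f_\Psi$ has index $-k_p$ at $p$. Hence $\sum_{p(e)=p}n_e=-k_p$. If
$f^\epsilon=f_\Psi$ and $\kappa^\epsilon_e=\kappa_{p(e)}$, we therefore have
$\partial N_1=-\Sigma(\epsilon^{-2}g_X)$, and we can take $N=2N_1$.

In general a small correction is needed. By \eqref{e:MC} and \eqref{e:C}, the
forms $E_\epsilon^*\eta$ and $E_\epsilon^*C$ on $U$ do not depend on
$\epsilon$. Join $\kappa_{p(e)}$ to $\kappa^\epsilon_e$ by a path $\sigma_e$
in $U$ of length $o(1)$. With $T$ acting on $U$ by rotation,
\[
Y=f^\epsilon-f_\Psi+\sum_en_e\,\sigma_eT
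\]
is a 2-cycle in $U$, of area $o(1)$ by ii). It lies in the solid tori over
fixed small discs around the points of $D$. In these solid tori
$Y=\partial Y'$ for some chain $Y'$, and $E_\epsilon^*C$ has a bounded
primitive independent of $\epsilon$. Thus $\int_{Y'}E_\epsilon^*C=o(1)$. By
Lemma \ref{l:fill}, the integral of $C$ over $E_\epsilon(\sigma_e)\Delta$ is
also $o(1)$. The chain
\[
N_2=N_1+\sum_en_e\,E_\epsilon(\sigma_e)\Delta+2E_\epsilon(Y')
\]
has boundary $-\Sigma(\epsilon^{-2}g_X)$, and we take $N=2N_2$.
\end{proof}

\section{Variation of the period}\label{s:variation}

\subsection{Notation for variations}\label{ss:notation}

Let $(X_t,\Psi_t)$ be a smooth path in either moduli space, with $t$ real and
small. Let $\rho_t$ be any smooth family of conformal metrics on the $X_t$.
Choose the natural coordinates smoothly in $t$. By isotopy extension, we can
identify all $X_t$ with one smooth surface $X$ so that \emph{the set $D$, and
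the natural coordinates on small discs around it, do not depend on $t$}. A
dot denotes the derivative in $t$ of a function or form on this fixed
surface. Since $\Psi_t$ is closed and equals $\zeta^{k_p}d\zeta$ near $p$,
\begin{equation}\label{e:dotPsi}
d\dot\Psi=0,\qquad \dot\Psi=0\ \text{ near }D .
\end{equation}

\begin{lemma}\label{l:var}
Let $\omega$ also denote the pull-back of the Maurer-Cartan form to $\hat X$
by $E(f_\Psi)$. Then
\[
\frac{d}{dt}\log\Pi(\rho)
=-\frac{2i}{\pi}\int_{\hat X}\tr(\omega\wedge\dot\omega).
\]
\end{lemma}

\begin{proof}
For any family of matrix 1-forms with $d\omega=-\omega^2$, we have
$d\dot\omega=-\dot\omega\wedge\omega-\omega\wedge\dot\omega$, and hence
\begin{equation}\label{e:transgression}
\frac{d}{dt}\,\tfrac13\tr\omega^3=\tr(\omega^2\wedge\dot\omega)
=d\tr(\omega\wedge\dot\omega).
\end{equation}
By \eqref{e:circle} and our choice of identifications, the pieces of the
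cycle \eqref{e:Sigma} are glued together by maps which do not depend on $t$.
So these cycles $\Sigma_t$ are the images of one cycle, in a fixed 2-complex,
under a smooth family of maps to $P_t=\Gamma_t\backslash G$.

The bounding chains can be chosen in the same way. Take a smooth singular
chain $N_0$ bounding a triangulation of $-2\Sigma_0$. The $P_t$ are the
fibers of a submersion, so there is a smooth family of embeddings $\Theta_t$
of a relatively compact neighborhood of $N_0$ into $P_t$, with
$\Theta_0=\mathrm{id}$. Let $V_t$ be the track of the homotopy
$\Theta_{yt}^{-1}\Sigma_{yt}$, $0\leq y\leq1$, and put
$N_t=\Theta_t(N_0-2V_t)$. Then $\partial N_t=-2\Sigma_t$.

Apply \eqref{e:transgression} and Stokes' theorem to each cell of $N_t$. The
interior faces cancel, and \eqref{e:C} gives
\[
\frac{d}{dt}\,\pi\int_{N_t}C
=-\frac{i}{\pi}\int_{\Sigma_t}\tr(\omega\wedge\dot\omega).
\]
On a disc $E(\kappa_p)\Delta$, the pull-back of $\omega$ is $m^{-1}dm$, which
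does not depend on $t$. So only the term $2E(f_\Psi)$ of $\Sigma_t$
contributes.
\end{proof}

\subsection{The variation formula}

\begin{theorem}\label{t:var}
With the notation of subsection \ref{ss:notation},
\[
\frac{d}{dt}\Big(\log\Pi(\rho)+\frac1\pi I(\rho)\Big)
=\frac{2i}{\pi}\int_XQ_S\wedge\dot\Psi .
\]
\end{theorem}

\begin{proof}
On $X\setminus D$ put $\nu=u_z\,dz$, and define a function $\chi$ by
$\nu=\chi\Psi$. Write $\Psi=h\,dz$ in the Schottky coordinate, in which
$R_S=0$ and $R_\Psi=(h_z/h)_z-\frac12(h_z/h)^2$. The frame $E(f_\Psi)$ is
given by \eqref{e:chart} with
\[
e^a=e^{-u/2}/h,\qquad 2b=\phi_z=\chi h+h_z/h .
\]
Substituting in \eqref{e:MC}, we find
\begin{equation}\label{e:entries}
\eta=\nu-\tfrac12du,\qquad \beta=e^{u/2}\Psi,\qquad
\gamma=\tfrac12e^{-u/2}\big(d\chi-\tfrac12\chi^2\Psi-Q_S\big).
\end{equation}
These are identities between globally defined forms on the fixed surface
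$X\setminus D$, so we may differentiate them in $t$. We have
\[
\tr(\omega\wedge\dot\omega)
=\tfrac12\eta\wedge\dot\eta+2\gamma\wedge\dot\beta
+\frac{d}{dt}(\beta\wedge\gamma).
\]
Using $d\nu=d\chi\wedge\Psi$, $\nu\wedge\dot\nu=\chi^2\Psi\wedge\dot\Psi$,
$Q_S\wedge\Psi=0$ and $d\dot\Psi=0$, we get
\begin{align*}
\tfrac12\eta\wedge\dot\eta
&=\tfrac12\nu\wedge\dot\nu+\tfrac14d\dot u\wedge\nu
 -\tfrac14du\wedge\dot\nu+\tfrac18du\wedge d\dot u,\\
2\gamma\wedge\dot\beta
&=\big(d\chi-\tfrac12\chi^2\Psi-Q_S\big)
 \wedge\big(\dot\Psi+\tfrac12\dot u\,\Psi\big)\\
&=d(\chi\dot\Psi)-\tfrac12\nu\wedge\dot\nu-Q_S\wedge\dot\Psi
 +\tfrac12\dot u\,d\nu,\\
\beta\wedge\gamma&=-\tfrac12d\nu .
\end{align*}
Since $\dot u\,d\nu=d(\dot u\nu)-d\dot u\wedge\nu$, these combine to give
\begin{equation}\label{e:key}
\tr(\omega\wedge\dot\omega)
=-Q_S\wedge\dot\Psi-\frac14\frac{d}{dt}(du\wedge\nu)
+d\Big(\chi\dot\Psi-\frac12\dot\nu+\frac12\dot u\,\nu-\frac18\dot u\,du\Big).
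\end{equation}

Integrate \eqref{e:key} over $X_\delta$, noting that
$du\wedge\nu=2i|u_z|^2d^2z$. Near $p\in D$ the coordinate $\zeta$ is
independent of $t$, and
\[
u=\phi-k_p\log|\zeta|^2,\qquad \nu=(\phi_\zeta-k_p/\zeta)\,d\zeta .
\]
Thus $\dot u=\dot\phi$ and $\dot\nu$ are smooth there, $\dot\Psi=0$, and
$du=d\phi$ along $|\zeta|=\delta$. So the only boundary term with a nonzero
limit is the clockwise integral of $\frac12\dot u\,\nu$, which tends to
$\pi ik_p\dot\phi_p$. Moreover, $|u_\zeta|^2-k_p^2|\zeta|^{-2}$ and its
derivative in $t$ are $O(|\zeta|^{-1})$, so \eqref{e:I} can be differentiated
under the limit. We conclude that
\[
\int_{\hat X}\tr(\omega\wedge\dot\omega)
=-\int_XQ_S\wedge\dot\Psi-\frac i2\,\frac{d}{dt}I(\rho).
\]
Lemma \ref{l:var} completes the proof.
\end{proof}

\begin{corollary}\label{c:CS}
For every singular framing $s$ extending $\Psi$, the limit \eqref{e:CS}
exists. For every smooth conformal metric $\rho$ on $X$,
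\[
\exp\Big(4\pi\CS+\frac1\pi I\Big)=\Pi(\rho)\,e^{I(\rho)/\pi}.
\]
In particular, $\exp(4\pi\CS)=\Pi(g_X)$ does not depend on $s$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:var} with $(X,\Psi)$ fixed and only the metric varying.
Then $\dot\Psi=0$, so $\Pi(\rho)e^{I(\rho)/\pi}$ is independent of $\rho$. By
\eqref{e:I}, we have $I(\epsilon^{-2}g_X)=I+8\pi(g-1)\log\epsilon$, and
therefore $\Pi(\epsilon^{-2}g_X)=\epsilon^{-8(g-1)}\Pi(g_X)$. Now Proposition
\ref{p:period} gives
\[
\lim_{\epsilon\to0}\,
\exp\Big(4\pi\CS^\epsilon(s)+8(g-1)\log\epsilon\Big)=\Pi(g_X)\neq0 .
\]
The exponent is continuous in $\epsilon$, so it converges as well.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We keep the notation of subsection \ref{ss:notation}. It remains to rewrite
the equations for $\tau_B$ and $F$ in terms of $\dot\Psi$.

\begin{lemma}\label{l:tauF}
Along a path in either moduli space,
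\[
\frac{d}{dt}\log\tau_B^{24}=\frac{2i}{\pi}\int_XQ_B\wedge\dot\Psi,\qquad
\frac{d}{dt}\log F^{24}=\frac{2i}{\pi}\int_X(Q_B-Q_S)\wedge\dot\Psi .
\]
\end{lemma}

\begin{proof}
Cut $X$ into a polygon along loops $a_i,b_i$ which avoid $D$. By
\eqref{e:dotPsi}, on this polygon $\dot\Psi=d\varphi$ for a function
$\varphi$ which is constant near each point of $D$. Stokes' theorem for
$Q_B\wedge\dot\Psi=-d(\varphi Q_B)$ gives the bilinear relation
\[
\int_XQ_B\wedge\dot\Psi
=\sum_{i=1}^g\Big(\int_{b_i}\dot\Psi\int_{a_i}Q_B
-\int_{a_i}\dot\Psi\int_{b_i}Q_B\Big)+\sum_{p\in D}\varphi(p)\oint_pQ_B .
\]
On $\tilde{\cH}_g(1,\ldots,1)$ the periods of $\dot\Psi$ are $\dot A_i$ and
$\dot B_i$. Normalizing $\varphi(p_1)=0$, we have $\varphi(p_j)=\dot Z_j$, and
the first formula is \eqref{e:tau-A}. On $\tilde H_{g,n}(1,\ldots,1)$ the
periods vanish, and we take $\varphi=\dot\lambda$. Since
$\lambda=\lambda_j+\zeta^2/2$ near $p_j$ and $\lambda=-1/\zeta$ near a pole,
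$\varphi$ equals $\dot\lambda_j$ near $p_j$ and $0$ near the poles. So the
first formula is \eqref{e:tau-H}.

For the second formula, work at $t=0$ and write $\Psi_0=h\,dz$. Away from
$D$, the form $\Psi_t$ spans the $(1,0)$-forms of $X_t$, and near $D$ the
complex structure is constant. Hence the Beltrami differential $\mu$ tangent
to the path is given by $\dot\Psi^{0,1}=h\mu\,d\bar z$. Therefore
$(R_B-R_S)\mu\,d^2z=\frac i2(Q_B-Q_S)\wedge\dot\Psi$, and the second formula
is \eqref{e:F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Corollary \ref{c:CS}, $\exp(4\pi\CS)$ is a single-valued function on each
of the two moduli spaces, and is independent of the framing. By the same
corollary, Theorem \ref{t:var} and Lemma \ref{l:tauF}, along every smooth
path we have
\[
\frac{d}{dt}\log\frac{\tau_B^{24}}{\exp\big(4\pi\CS+\frac1\pi I\big)F^{24}}
=\frac{2i}{\pi}\int_X\big(Q_B-Q_S-(Q_B-Q_S)\big)\wedge\dot\Psi=0 .
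\]
So the quotient is a nonzero constant on each connected component.
\end{proof}

\end{document}
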